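\documentclass[prl,aps,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[1]
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{{\rm e}}
\newcommand{\ri}{{\rm i}}
\newcommand{\bn}{{\bf n}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{{\rm Tr}}
\begin{document}

\title{Multipartite Entanglement beyond the Critical Point in a Driven Collective Atomic System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the steady state of $N$ coherently driven, collectively decaying atoms is entangled. Entanglement does not end at the non-equilibrium phase transition. For large $N$ the state is genuinely $N$-partite entangled up to $4/\re\approx1.47$ times the critical drive, and exactly separable beyond. For a fraction $\mu$ of the atoms the factor is $\re^{-1}(1+\mu)^{1+1/\mu}$. We obtain the exponential rate at which the entanglement above the critical point decreases with $N$, and the partial-transpose threshold of every cut of a macroscopic part. Each unbalanced cut has a window of bound entanglement. A Bell inequality is violated between the critical drive and $\pi/\re$ times that drive. The $\lambda$-type anomaly in the entropy of a few atoms is found in closed form and shown to belong to a separable state.
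\end{abstract}
\maketitle

Quantum phase transitions leave singular signatures in the entanglement of a ground state~\cite{Osterloh}, and it is natural to ask whether the same holds for the mixed steady states of open systems. The standard solvable example is an ensemble of driven atoms that decay collectively~\cite{Drummond,Puri,Carmichael}. Its strongly driven phase is now also known as a boundary time crystal~\cite{Iemini}. Kapale and Agarwal~\cite{KA} computed the von Neumann entropy of two and of three of the atoms, found a $\lambda$-type anomaly at the transition, and interpreted it as multipartite entanglement. In a mixed state, however, this entropy also counts classical correlations. Concurrence, pair negativity and spin squeezing do certify entanglement, but they detect it only below or close to the critical point~\cite{Schneider,Tudela,Wolfe,Hannukainen,Barberena}. Above it, Louren\c{c}o \emph{et al.}~\cite{Lourenco} found extensive multipartite correlations but no entanglement signal in the quantum Fisher information, and left open whether this phase is entangled. Recent separability proofs for superradiance~\cite{Bassler,Bostan} concern undriven decay and rely on the state being diagonal in the Dicke basis.

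Here we settle this question for the whole ensemble and for parts of any size. In terms of the scaled drive $\Omega_s$, whose critical value is $1$, a fraction $\mu$ of the atoms passes from genuine multipartite entanglement to full separability at
\begin{equation}
\Omega_*(\mu)=\exp\Big[\frac1\mu\int_0^\mu\!\ln(1+y)\,dy\Big]=\frac{(1+\mu)^{1+1/\mu}}{\re}\,.
\label{star}
\end{equation}
This function increases from $\Omega_*(0)=1$ to $\Omega_*(1)=4/\re$. The strongly driven phase thus contains a second transition, which no fixed number of atoms can reveal. The main tool is a two-sided bound on the multiatom coherences of all orders. All results are analytic.

We consider $N$ two-level atoms in the symmetric subspace, with collective operators $S^\pm=\sum_i\sigma_i^\pm$, Rabi frequency $|\Omega|$ and collective decay parameter $\Gamma$. The phase of the drive can be fixed by a rotation of each atom about $z$, which does not affect entanglement. The master equation is then
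\begin{equation}
\dot\rho=|\Omega|[S^+\!-S^-,\rho]+\Gamma\big(2S^-\rho S^+-\{S^+S^-,\rho\}\big).
\end{equation}
Let $G=|\Omega|/\Gamma$, $\Omega_s=2G/N>0$ and $A=G-S^-$. The right side equals $\Gamma(2A\rho A^\dagger-\{A^\dagger A,\rho\})$, and the unique steady state is~\cite{Puri}
\begin{equation}
\rho=\frac{G^2}{D}(A^\dagger A)^{-1}=\frac1D\sum_{k,l=0}^N\frac{(S^-)^k(S^+)^l}{G^{k+l}}\,,
\label{rho}
\end{equation}
where $D$ is the normalization. Unless stated otherwise, $\Omega_s$ is held fixed as $N\to\infty$.

The reduced state $\rho^{(M)}$ of $M$ atoms is also supported on the symmetric subspace. For such states there are only two possibilities~\cite{Eckert}. Either the state is a mixture of products $\ket\bn^{\otimes M}$, where $\bn$ is a Bloch vector, and is fully separable. Or it is genuinely $M$-partite entangled, meaning that it is not a mixture of states each of which factorizes across some cut.

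To decide between them we use the atomic $P$ function~\cite{Arecchi}, whose positivity certifies separability~\cite{Giraud}. Let $d\bn$ be the normalized measure on the sphere. There are unique real spherical harmonics $P_L$ of degree $L\le N$, with $P_0=1$, such that
\begin{equation}
\rho^{(M)}=\int d\bn\,\sum_{L=0}^M P_L(\bn)\,\big(\ket\bn\bra\bn\big)^{\otimes M}
\label{P}
\end{equation}
for all $M\le N$. The same $P_L$ serve for every $M$, because harmonics with $L>M$ integrate to zero in Eq.~\eqref{P}. We compare them with the largest $L$-atom coherence of Greenberger-Horne-Zeilinger type,
\begin{equation}
c_L=2^L\max_X\big|\av{X^{\otimes L}}\big|,\qquad X=\ket\chi\bra\varphi,
\end{equation}
where $\varphi,\chi$ run over orthonormal pairs of one-atom states. Since $2|\bra\bn X\ket\bn|\le1$, we have the familiar test~\cite{GS}
\begin{equation}
\rho^{(M)}\ \text{separable}\ \Longrightarrow\ c_L\le1\ \text{for all } L\le M .
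\label{test}
\end{equation}
The coherences also control the harmonics:
\begin{equation}
c_L\le\|P_L\|_2\le\|P_L\|_\infty\le(2L+1)\,c_L .
\label{Pc}
\end{equation}
The first inequality is the Cauchy-Schwarz inequality, because $(2\bra\bn X\ket\bn)^L$ is a harmonic of degree $L$ bounded by one. For the last, Laplace's integral for the Legendre polynomial gives
\[
P_L(\bn)=(2L+1)\int_0^{2\pi}\frac{d\psi}{2\pi}\,
\big\langle[(\bn+\ri{\bf e}_\psi)\cdot\boldsymbol\sigma]^{\otimes L}\big\rangle ,
\]
where ${\bf e}_\psi$ runs over the unit vectors orthogonal to $\bn$. Each operator $(\bn+\ri{\bf e}_\psi)\cdot\boldsymbol\sigma$ has the form $2X$.

The coherences can be evaluated exactly. Let $\E$ denote the average over independent exponential variables $s,t$ of mean $1/G$, so that $\E\,t^k=k!/G^k$. Equation~\eqref{rho} says that, on the symmetric subspace,
\begin{equation}
\rho=\frac1D\,\E\,g^{\otimes N},\qquad
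g=\re^{t\sigma^-}\re^{s\sigma^+}=\begin{pmatrix}1&s\\ t&1+st\end{pmatrix}.
\end{equation}
For any $2\times2$ matrix $B$ one has $\sum_Nz^N\,\Tr_{\rm sym}B^{\otimes N}=1/\det(1-zB)$. We take $B=g(1+\epsilon X)$, for which $\det(1-zB)=(1-z)^2-z(st+\epsilon\bra\varphi g\ket\chi)$. The coefficient of $z^N\epsilon^L$ gives
\begin{align}
\binom NL D\,\av{X^{\otimes L}}=\sum_{k=L}^N&\binom{N+k+1}{2k+1}\binom kL\nonumber\\
&\times\E\big[(st)^{k-L}\bra\varphi g\ket\chi^L\big].
\label{exact}
\end{align}
For $L=0$ this is the known normalization~\cite{Puri,Hannukainen},
\[
D=\sum_{k=0}^Nw_k,\qquad w_k=\binom{N+k+1}{2k+1}\frac{k!^2}{G^{2k}}\,.
\]
With $q=[(N+1)/2G]^2$, successive terms obey
\begin{equation}
\frac{w_k}{w_{k-1}}=q\,\Big[1-\frac{k^2}{(N+1)^2}\Big]\frac{2k}{2k+1}\,.
\label{ratio}
\end{equation}
For $X=\sigma^-$ we have $\bra\varphi g\ket\chi=s$. Equation~\eqref{exact} then gives $\av{(S^-)^L}=G^L\sum_{k\ge L}w_k/D$, or equivalently
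\begin{equation}
2^L\av{(\sigma^-)^{\otimes L}}=\beta_L\Lambda_L\,\frac{w_0}{D}\sum_{r=0}^{N-L}\frac{w_{L+r}}{w_L}\,,
\label{coh}
\end{equation}
where
\[
\beta_L=\frac{4^LL!^2}{(2L+1)!}\,,\qquad
\Lambda_L=\prod_{l=1}^L\frac{N+1+l}{2G}\,.
\]
Here $1/(2L+1)\le\beta_L\le1$. Comparing $\ln\Lambda_L$ with the integral in Eq.~\eqref{star} shows that, for all $L\le N$,
\begin{equation}
\Big[\frac{\Omega_*(L/N)}{\Omega_s}\Big]^L\le\Lambda_L\le\re^2\Big[\frac{\Omega_*(L/N)}{\Omega_s}\Big]^L .
\label{Lambda}
\end{equation}

The central estimate is that no other choice of $X$ does substantially better than $\sigma^-$. Whenever $q<1$, for every $N$ and every $L\le N$,
\begin{equation}
(1-q)\,\beta_L\Lambda_L\le c_L\le\frac{2\,\beta_L\Lambda_L}{(1-q)^2}\,.
\label{key}
\end{equation}
The lower bound is the term $r=0$ of Eq.~\eqref{coh}, together with $D\le w_0/(1-q)$. For the upper bound, note that the traceless part of $g$ is $\frac12[(s+t)\sigma_x-st\,\sigma_z]+\frac\ri2(s-t)\sigma_y$. Since $\av{\varphi|\chi}=0$, for $s\ge t$ we obtain
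\[
|\bra\varphi g\ket\chi|\le\frac{\sqrt{(s+t)^2+s^2t^2}+s-t}{2}\le s\Big(1+\frac{t^2}4\Big).
\]
The same holds with $s$ and $t$ exchanged. Hence
\begin{align*}
\E\big[(st)^r|\bra\varphi g\ket\chi|^L\big]&\le2\,\E\big[(st)^rs^L(1+t^2/4)^L\big]\\
&=2\,\E\big[(st)^rs^L\big]\sum_{j=0}^L\binom Lj\frac{(r+2j)!}{r!\,(2G)^{2j}}\,.
\end{align*}
Inserting this in Eq.~\eqref{exact} and using $w_0\le D$, we find
\begin{equation}
c_L\le2\beta_L\Lambda_L\sum_{r=0}^{N-L}\sum_{j=0}^L\frac{w_{L+r}}{w_L}\binom Lj\frac{(r+2j)!}{r!\,(2G)^{2j}}\,.
\label{double}
\end{equation}
Put $\nu=[L+(r+1)/2]^2/(N+1)^2<1$. By Eq.~\eqref{ratio} and the concavity of $\ln(1-y^2)$, we have $w_{L+r}/w_L\le q^r(1-\nu)^r$. Moreover,
\[
\binom Lj\frac{(r+2j)!}{r!}=\binom{r+j}{j}\prod_{i=1}^j(L+1-i)(r+j+i).
\]
By the inequality of arithmetic and geometric means and $j\le L$, each term of this product is at most $\nu(N+1)^2$. The summand in Eq.~\eqref{double} is therefore at most
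\[
q^{r+j}\binom{r+j}{j}(1-\nu)^r\nu^j\le q^{r+j},
\]
because a binomial probability cannot exceed one. Summation over $r$ and $j$ proves Eq.~\eqref{key}.

We first apply these tools to a fixed number of atoms at $\Omega_s>1$. Since $\|S^\pm\|/G\le\sqrt q\to1/\Omega_s$, the series~\eqref{rho} converges in norm, uniformly for large $N$. The normalized trace of a fixed polynomial in $2{\bf S}/N$ tends to the spherical average of that polynomial. In addition, $M$-atom Pauli correlators equal moments of $2{\bf S}/N$ up to $O(1/N)$. Thus $\rho^{(M)}\to\int d\bn\,p(\bn)(\ket\bn\bra\bn)^{\otimes M}$, with the known classical distribution~\cite{Carmichael,Barberena}
\begin{equation}
p(\bn)=\frac{\zeta^{-1}}{(\Omega_s-n_x)^2+n_y^2}\,,\qquad
\zeta=\frac{\arcsin(1/\Omega_s)}{\sqrt{\Omega_s^2-1}}\,.
\label{p}
\end{equation}
In particular, each fixed $P_L$ converges uniformly to the degree-$L$ component of $p$.

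The entropy $S_M=-\Tr\,\rho^{(M)}\log_2\rho^{(M)}$ of this limit has the onset
\begin{align}
S_M&\sim\frac{\alpha_M}{\sqrt2\,\pi}\sqrt{\Omega_s-1}\;\log_2\frac1{\Omega_s-1}\quad(\Omega_s\downarrow1),\nonumber\\
\alpha_M&=4^M\Big/\binom{2M}M-1 .
\label{entropy}
\end{align}
To see this, let $u=(1-n_x)/2$, and let $\delta=\int d\bn\,p\,[1-(1-u)^M]$ be the weight outside the state polarized along $x$. The average of $\zeta p$ around the $x$ axis is $(\Omega_s-n_x)^{-1}(\Omega_s^2+1-2\Omega_sn_x)^{-1/2}$. It increases to $1/(4u^{3/2})$ as $\Omega_s\downarrow1$, so
\[
\zeta\delta\to\int_0^1\frac{1-(1-u)^M}{4u^{3/2}}\,du=\frac{\alpha_M}2 .
\]
The matrix element between the polarized state and the state with one flipped spin vanishes, because $p$ is invariant under a half turn about $x$. The elements with more flips are $O(\int d\bn\,p\,u)=O(\delta)$. The largest eigenvalue is therefore $1-\delta+O(\delta^2)$, and $S_M=\delta\log_2(1/\delta)+O(\delta)$. This proves Eq.~\eqref{entropy}.

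Equation~\eqref{entropy} gives the shape of the anomaly of Ref.~\cite{KA} for every $M$, including the case $M=3$ whose asymptotics was left open there. The total correlation per atom of Ref.~\cite{Lourenco} tends to $S_1$, so its exponent is $1/2$ with a logarithm, in place of the fitted value $0.3$. Since $p>0$, the anomaly is that of a separable state.

We next examine the phase of the drive. Averaging over it removes the off-diagonal elements of $\rho$ in the Dicke basis, and the averaged state is fully separable for \emph{every} $N$ and $\Omega_s$. Indeed, by Eq.~\eqref{rho} the population of the Dicke state with $k$ atoms in the ground level is
\begin{align*}
\rho_{kk}&=\binom Nk\frac{k!^2}{D\,N!}\sum_{j=0}^k\frac{(N-k+j)!}{(k-j)!\,G^{2j}}\\
&=\binom Nk\int_{[0,\infty)^3}\frac{d^3y}{D\,N!}\;y_1^N\,\re^{-y_1-y_2-y_3}\,\tau^k,
\end{align*}
with $\tau=y_3(1/y_1+y_2/G^2)$. The second line follows from the binomial expansion of $\tau^k$. It exhibits the averaged state as a mixture of the products $(\ket\uparrow+\re^{\ri\psi}\sqrt\tau\ket\downarrow)^{\otimes N}$ with uniform $\psi$. This is the moment method of Ref.~\cite{Yu}. An analogous role of the phase in undriven decay is described in Ref.~\cite{Hartmann}.

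We now come to the main result. \emph{Let $M\ge2$ and $M/N\to\mu\in[0,1]$. For all sufficiently large $N$,}
\begin{equation}
\rho^{(M)}\ \text{is}\
\begin{cases}
\text{genuinely entangled},&0<\Omega_s<\Omega_*(\mu),\\
\text{fully separable},&\Omega_s>\Omega_*(\mu).
\end{cases}
\label{main}
\end{equation}
The proof has three cases.

Suppose first that $\Omega_s>\Omega_*(\mu)$. Separability is inherited by reduced states, so we may replace $M$ by $\max(M,\lceil\sqrt N\rceil)$ and assume $M\to\infty$. Choose $\theta$ with $\Omega_*(\mu)/\Omega_s<\theta<1$. Equations~\eqref{Pc}, \eqref{Lambda} and \eqref{key} give
\[
\|P_L\|_\infty\le C\,(2L+1)\,\theta^L\qquad(L\le M)
\]
for large $N$, with $C$ independent of $N$ and $L$. This bound is summable, and each fixed $P_L$ converges to the corresponding component of $p$. By dominated convergence,
\begin{equation}
\sum_{L=0}^MP_L\to p\ge\frac1{\zeta(\Omega_s+1)^2}>0
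\label{positive}
\end{equation}
uniformly on the sphere. For large $N$, Eq.~\eqref{P} is thus an exact decomposition into product states with positive weights.

Suppose next that $1\le\Omega_s<\Omega_*(\mu)$, which requires $\mu>0$. Then $q\le(1+1/N)^2$, so $w_k\le\re^2w_0$ for all $k$. Equation~\eqref{coh} gives
\begin{equation}
c_L\ge2^L\av{(\sigma^-)^{\otimes L}}\ge\frac{\Lambda_L}{\re^2(N+1)(2L+1)}\,.
\label{lower}
\end{equation}
At $L=M$ this grows exponentially by Eq.~\eqref{Lambda}, and the test~\eqref{test} is violated.

For $\Omega_s<1$ the entanglement is the known spin squeezing~\cite{Tudela,Wolfe,Barberena}, for which we include a short proof. We have $4S_y^2=2A^\dagger A-2S_z-A^2-A^{\dagger2}$. Equation~\eqref{rho} gives $\av{A^\dagger A}=G^2w_0/D$, and the moments of $S^-$ give $\av{A^2}=G^2(w_0-w_1)/D$. Hence
\[
4\av{S_y^2}=-2\av{S_z}+\frac2D\binom{N+2}3,\qquad\av{S_x}=G\Big(1-\frac{w_0}D\Big).
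\]
By Eq.~\eqref{ratio}, $D$ now grows exponentially. Since $\av{S_x}^2+\av{S_z}^2\le N^2/4$, it follows that $4\av{S_y^2}/N\le\sqrt{1-\Omega_s^2}+o(1)<1$. This means $\av{\sigma_y\otimes\sigma_y}<0$, which is impossible for a mixture of states $\ket\bn^{\otimes2}$. Every pair is entangled, and the proof of Eq.~\eqref{main} is complete.

For $\mu>0$ the same argument bounds the width of the transition. Let $\Omega_s\to\Omega_*(\mu)$ as $N\to\infty$. If $\Lambda_M\ge N^2$, the state is entangled by Eq.~\eqref{key}. If $\Lambda_M\le N^{-3}$, Eq.~\eqref{positive} still holds. Indeed, the terms with $L\le M/2$ are bounded as before. Because $\Lambda_L$ is log-convex in $L$, the others sum to $O(N^2)\max(\Lambda_{\lfloor M/2\rfloor},\Lambda_M)\to0$. The change therefore takes place within $O(\ln N/N)$ of $\Omega_*(M/N)$.

The entanglement above the critical point is weak, and its size can be determined. Let $\Delta$ be the trace distance from $\rho^{(M)}$ to the separable symmetric states. For $1<\Omega_s<\Omega_*(\mu)$, define $x\in(0,\mu)$ by $\Omega_*(x)=\Omega_s$. Then
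\begin{align}
\Delta&=\exp[-Mf(x/\mu)+o(N)],\label{size}\\
f(y)&=\tfrac12\big[(1+y)\ln(1+y)+(1-y)\ln(1-y)\big].\nonumber
\end{align}
To prove this we use the Hilbert-Schmidt norm, which differs from the trace norm by at most a factor $\sqrt{M+1}$. The Legendre expansion of $|\av{\bn|\bn'}|^{2M}$ shows that the terms of Eq.~\eqref{P} are mutually orthogonal, with norms $\gamma_L\|P_L\|_2$, where
\[
\gamma_L=\frac{M!}{\sqrt{(M-L)!\,(M+L+1)!}}=\re^{-Mf(L/M)+O(\ln M)} .
\]
Take a small $\eta>0$. At $L=\lceil(x+\eta)N\rceil$ we have $c_L\ge2$ for large $N$. By Eqs.~\eqref{test} and \eqref{Pc}, the distance to any separable symmetric state is then at least $\gamma_L(c_L-1)\ge\gamma_L$. Conversely, truncating Eq.~\eqref{P} at $L=\lfloor(x-\eta)N\rfloor$ gives a separable state, by Eq.~\eqref{positive}. The product $\gamma_l\Lambda_l$ decreases with $l$, since successive ratios are at most $\sqrt{(N+1)^2-l^2}/2G<1$. As $\Lambda_L\le1$, the discarded terms have norm at most $\gamma_L$ times a power of $N$. Letting $\eta\to0$ proves Eq.~\eqref{size}.

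For the whole ensemble the rate $f(x)$ begins as $2(\Omega_s-1)^2$ and rises to $\ln2$ at $\Omega_s=4/\re$. Beyond this point $\Delta$ is exactly zero for large $N$.

Further structure appears when the $M$ atoms are divided into groups of $K$ and $K'$, with $1\le K\le K'$. Let $K/N\to\kappa$ and $K'/N\to\kappa'$, with $\mu=\kappa+\kappa'>0$. Put $d=\kappa'-\kappa$ and $x_0=2\sqrt{\kappa\kappa'}$, and define
\begin{align}
I(x)&=\int_{x_0}^{\max(x,x_0)}\!{\rm arccosh}\frac{d}{\sqrt{\mu^2-y^2}}\;dy,\nonumber\\
\Omega_T&=\sup_{0<x\le\mu}\Omega_*(x)\,\re^{-I(x)/x}.
\label{OT}
\end{align}
\emph{For all sufficiently large $N$, the partial transpose of $\rho^{(M)}$ across this cut has a negative eigenvalue if $0<\Omega_s<\Omega_T$, and is positive semidefinite if $\Omega_s>\Omega_T$.} Letting $x\to0$ shows that $\Omega_T\ge1$. For $\Omega_s<1$ the claim follows from the entanglement of a pair of atoms on opposite sides of the cut, since every entangled two-qubit state has a negative partial transpose~\cite{PPT}.

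For the remaining cases we write the partial transpose as a moment matrix, as in Ref.~\cite{Bohnet}. Up to a local unitary, transposition replaces $\ket\bn^{\otimes M}$ in Eq.~\eqref{P} by $\ket{-\bn}^{\otimes K}\ket\bn^{\otimes K'}$. This vector has spin projection $m=(K'-K)/2$ along $\bn$, and a nonzero component in every total spin $j=m,\dots,M/2$. Its overlaps with arbitrary vectors therefore fill, up to complex conjugation, the space spanned by the orthonormal Wigner functions $\sqrt{2j+1}\,\mathcal D^j_{m'm}$. The partial transpose is positive if and only if the matrix $T=\sum_LT_L$ of multiplication by $\sum_{L\le M}P_L$ in this basis is positive. Unitarity of $\mathcal D^j$ gives $\Tr\,T=(K+1)(K'+1)$. The integral of three Wigner functions~\cite{Varshalovich} shows that the $(j,j')$ blocks of different $T_L$ are orthogonal, with Hilbert-Schmidt norms
\begin{equation}
\|T_L^{jj'}\|^2=\frac{(2j+1)(2j'+1)}{2L+1}\,v_L^2\,\|P_L\|_2^2 .
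\label{block}
\end{equation}
Here $v_L=\av{j,m;j',-m|L,0}$ is a Clebsch-Gordan coefficient, taken to be zero outside its range.

These coefficients obey the recurrence~\cite{Varshalovich}
\begin{align*}
m\,v_L&=a_Lv_{L-1}+a_{L+1}v_{L+1},\\
a_L^2&=\frac{[L^2-(j-j')^2]\,[(j+j'+1)^2-L^2]}{4(4L^2-1)}\,.
\end{align*}
Let $\bar a_L$ be the value of $a_L$ at $j=j'=M/2$. It decreases with $L$, and in every block $m|v_L|\le\bar a_L|v_{L-1}|+\bar a_{L+1}|v_{L+1}|$ for $1\le L\le M$. Where $m>2\bar a_L$, let $z_L$ be the smaller root of $\bar a_L(z+1/z)=m$. Elsewhere put $z_L=1$. Then
\begin{equation}
|v_L|\le z_L|v_{L-1}|\qquad\text{whenever } m>2\bar a_L .
\label{decay}
\end{equation}
This follows by downward induction from $v_{M+1}=0$, because $\bar a_{L+1}z_{L+1}\le\bar a_Lz_L$ and $m-\bar a_Lz_L=\bar a_L/z_L$.

For $l/N\to y\in(0,\mu)$ we have $m/2\bar a_l\to d/\sqrt{\mu^2-y^2}$. Also $1\le1/z_l\le2\sqrt{M/(M+1-l)}$, and the logarithm of this bound is integrable. Dominated convergence gives $\prod_{l\le L}z_l=\re^{-NI(L/N)+o(N)}$, uniformly in $L$. Since $|v_L|\le1$, Eq.~\eqref{decay} implies
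\begin{equation}
|v_L|\le\re^{-NI(L/N)+o(N)}
\label{vbound}
\end{equation}
in every block. (If $L/N$ slightly exceeds $\mu$, we read $I(\mu)$ here.)

The block $j=j'=M/2$ attains this bound at $L=M$, where
\[
|v_M|=\binom MK\binom{2M}M^{-1/2}=\re^{-N\mu f(d/\mu)+o(N)} .
\]
Indeed $I(\mu)=\mu f(d/\mu)$, because at fixed $\mu$ both sides vanish at $d=0$ and have the same $d$-derivative, ${\rm artanh}(d/\mu)$. Read backwards, Eq.~\eqref{decay} gives $|v_L|\ge|v_M|/\prod_{L<l\le M}z_l$ when $L/N\to x\in(x_0,\mu]$. So this block attains the bound~\eqref{vbound} throughout that range.

Now let $1\le\Omega_s<\Omega_T$. Since $\Omega_*$ is increasing and continuous, some $x\in(x_0,\mu]$, or $x=\mu$ if $x_0=\mu$, satisfies $\Omega_*(x)\re^{-I(x)/x}>\Omega_s$. At the corresponding $L$, Eqs.~\eqref{Pc}, \eqref{Lambda}, \eqref{lower} and \eqref{block} make the Hilbert-Schmidt norm of $T$ exponentially large. A positive matrix has norm at most its trace, so $T$ is not positive.

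If instead $\Omega_s>\Omega_T$, choose $\eta\in(0,\mu)$ with $\Omega_*(\eta)<\Omega_s$. By Eq.~\eqref{positive}, $\sum_{L\le\eta N}T_L$ is bounded below by a positive constant. By Eqs.~\eqref{Pc}, \eqref{Lambda}, \eqref{key}, \eqref{block} and \eqref{vbound}, the remaining terms have total norm at most $(\Omega_T/\Omega_s)^{\eta N}\re^{o(N)}\to0$. Hence $T$ is positive, and the claim is proved.

For a balanced cut $I=0$ and $\Omega_T=\Omega_*(\mu)$, so the partial transpose locates the true threshold. For $\kappa<\kappa'$ the function maximized in Eq.~\eqref{OT} is continuous on $[0,\mu]$ and everywhere smaller than $\Omega_*(\mu)$. The interval $\Omega_T<\Omega_s<\Omega_*(\mu)$ is then nonempty. In it the state is entangled across the cut but cannot be distilled across it~\cite{bound}. Symmetric states of this kind were constructed in Ref.~\cite{Toth}, and here they arise as steady states. For $\kappa=0$ the integrand of $I$ is ${\rm artanh}(y/\mu)\ge\ln(1+y)$, so $\Omega_T=1$. A single atom is thus bound entangled with the rest of the ensemble throughout $1<\Omega_s<4/\re$.

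The same coherence also violates the Bell inequality of \.Zukowski~\cite{Zukowski}. With $\sigma_\psi=\sigma_x\cos\psi+\sigma_y\sin\psi$ we have $2\sigma^-=\pi^{-1}\int_0^{2\pi}\re^{-\ri\psi}\sigma_\psi\,d\psi$. If $\sigma_\psi$ is replaced by predetermined outcomes $\pm1$, this expression has modulus at most $4/\pi$. Any local hidden-variable model therefore obeys $2^N|\av{(\sigma^-)^{\otimes N}}|\le(4/\pi)^N$. By Eqs.~\eqref{Lambda} and \eqref{lower}, the steady state exceeds this bound by an exponentially large factor when
\begin{equation}
1\le\Omega_s<\pi/\re\approx1.156 .
\end{equation}
We claim only that this condition is sufficient for nonlocality.

Two checks can be made by hand. For $N=2$ and $b^2=2/G^2$, direct multiplication in Eq.~\eqref{rho} gives $D=3+2b^2+b^4$ and $\av{\sigma^-\otimes\sigma^-}=b^2/D$, in agreement with Eq.~\eqref{coh}. The amplitudes $\alpha_1,\alpha_2,\alpha_3=1,\frac53,\frac{11}5$ satisfy $\alpha_1+\alpha_3<2\alpha_2$, consistent with the Lieb inequality tested in Ref.~\cite{KA}. We also note that Eq.~\eqref{key} is effective at modest sizes. For $N=20$ and $\Omega_s=1.2$ it gives $c_{20}>7$, so these twenty atoms are genuinely entangled well above the critical drive.

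In summary, the critical point of the driven ensemble marks the end of entanglement only for a vanishing fraction of the atoms. A finite fraction stays genuinely entangled up to the drive given by Eq.~\eqref{star}, and the whole ensemble up to $4/\re$ times the critical drive. The strongly driven phase is thereby divided into an entangled and an exactly separable region, which answers the question raised in Ref.~\cite{Lourenco}. The entanglement in the first region is carried by coherences of extensive order and is exponentially weak, which explains why few-body probes miss it. It remains to resolve the $O(\ln N/N)$ window around the threshold, and to learn how much of this structure survives independent decay of the atoms.

\end{document}
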